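\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\def\tp{\otimes}
\def\I{{\rm id}}
\def\s{\sigma}
\def\la{\lambda}
\def\PP{{\cal P}}
\def\QQ{{\cal Q}}
\def\WW{{\cal W}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{An index for the pentagon defect and\\ confinement to colour singlets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the pre-monoidal approach to state confinement, a multiplet is unobservable when the pentagon axiom fails among its composites. Existing models rely on particular associators, and for $su(3)$ they remove only the states of non-zero triality, so that gluons remain unconfined. We overcome both limitations. For any associator satisfying the hexagon axioms we prove an index formula which bounds from below the multiplicity of $-1$ as an eigenvalue of the pentagon defect. This determines exactly which multiplets a boson-fermion statistic forces to be confined, for every semi-simple Lie algebra. We also determine which statistics come from polynomial Casimir invariants, and show that any finite assignment of statistics extends to one of these under which all non-singlets are confined. For $su(3)$, with quadratic invariant $C$, the invariant $(C+2)(C+1)C(C-1)/24$ makes quarks fermions and gluons bosons, and confines every coloured multiplet.
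\end{abstract}

\section{Introduction}

Hadrons are singlets of the colour algebra $su(3)$. This says more than that their triality vanishes. A gluon has triality zero, as does a quark-antiquark pair in the octet, and neither is seen in isolation. An account of confinement based on symmetry should therefore remove every non-trivial colour multiplet, while keeping quarks fermionic and gluons bosonic.

Joyce \cite{joyce} proposed that state confinement is a consequence of statistics. He took the recouplings to be phases depending only on triality, a form which he obtained by requiring naturality under arbitrary linear maps of the state spaces. He showed that if $\{3\}$ and $\{\overline 3\}$ are both fermionic, such phases must violate the pentagon axiom, and he deduced that only triality zero survives. Isaac, Joyce and Links \cite{ijl} required naturality only under module maps. Their {\em twining} construction turns any integer-valued Casimir invariant $K$ of a semi-simple Lie algebra $g$ into a symmetric pre-monoidal category of $g$-modules, and they postulated that observable states lie in a monoidal subcategory. Antiquarks were included in \cite{ijl2}, and ribbon structures were considered in \cite{wli}. Wagner, Links, Isaac, Joyce and Dancer \cite{wlijd} asked whether a given statistic can always be produced by some $K$, and proved that it can for finite groups and their quantum doubles.

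Two limitations are common to these works. First, the colour models of \cite{joyce,ijl,ijl2} leave the whole of triality zero monoidal, and \cite{joyce} lists free gluons among the physical states. Second, the failure of the pentagon is established only for associators of a special form. A general associator is a family of invertible matrices on multiplicity spaces, and one might hope to restore the pentagon, at least approximately, by a better choice. The structure theorems for rigid monoidal categories \cite{deligne,kw} restrict the possible statistics when the pentagon holds throughout. They do not say where, or by how much, it must fail otherwise.

The purpose of this paper is to remove both limitations, and to answer the question of \cite{wlijd} for semi-simple Lie algebras. Theorem \ref{index} is an index formula for the pentagon defect $q$. It shows that if the statistic is not additive on $U\tp V$, then $q_{U,V,V,U}$ has the eigenvalue $-1$ for {\em every} associator. Theorem \ref{class} then identifies the multiplets which a statistic confines. Theorem \ref{casimir} characterises the statistics of Casimir invariants in $U(g)$. Theorem \ref{complete} constructs invariants which confine all non-singlets and take prescribed parities on any finite set of multiplets. As examples we treat $su(2)$, $su(3)$, and quarks and gluons with colour, spin and any number of flavours. Throughout, confinement means state confinement in the sense of \cite{ijl}. We make no claim about the dynamics of gauge theories.

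\section{Pre-monoidal categories, statistics and sectors}

Let $g$ be a complex semi-simple Lie algebra of rank $n$, with weight lattice $\PP=\Z^n$, dominant weights $\PP_+=\Z_{\geq0}^n$, simple roots $\alpha_i$, root lattice $\QQ$ and Weyl group $\WW$. All modules are finite-dimensional, and $V(\la)$ is the irreducible module of highest weight $\la=(\la_1,\dots,\la_n)$. We write $P$ for the flip $u\tp v\mapsto v\tp u$, and abbreviate $U\tp V$ to $UV$ in subscripts.

\begin{Definition}
A symmetric recoupling is a pair of natural isomorphisms of $g$-modules
$$a_{U,V,W}:U\tp(V\tp W)\to(U\tp V)\tp W,\qquad \s_{U,V}:U\tp V\to V\tp U$$
which satisfy $\s_{V,U}\s_{U,V}=\I$ and the hexagon axioms
\begin{align}
\s_{U,VW}&=a_{V,W,U}(\I\tp\s_{U,W})a^{-1}_{V,U,W}(\s_{U,V}\tp\I)a_{U,V,W},\label{h1}\\
a_{W,U,V}\,\s_{UV,W}\,a_{U,V,W}&=(\s_{U,W}\tp\I)a_{U,W,V}(\I\tp\s_{V,W}).\label{h2}
\end{align}
Its pentagon defect is the automorphism of $(U\tp V)\tp(W\tp Z)$ given by
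\begin{equation}
q_{U,V,W,Z}=a^{-1}_{UV,W,Z}(a_{U,V,W}\tp\I)a_{U,VW,Z}(\I\tp a_{V,W,Z})a^{-1}_{U,V,WZ}.\label{q}
\end{equation}
\end{Definition}

By symmetry the two hexagons are equivalent. A symmetric pre-monoidal category in the sense of \cite{ijl} satisfies in addition the triangle axioms and
\begin{equation}
q_{W,Z,U,V}\,\s_{UV,WZ}\,q_{U,V,W,Z}=\s_{UV,WZ}.\label{square}
\end{equation}
All our examples satisfy these further axioms, but our obstructions do not use them. Nor do they use rigidity or unitarity.

An irreducible module $V$ is a {\em boson} if $\s_{V,V}=P$ and a {\em fermion} if $\s_{V,V}=-P$. A {\em statistic} (a signature in \cite{wlijd}) is a function $p:\PP_+\to\Z_2$ with $p(0)=0$. A recoupling {\em has statistic} $p$ if
$$\s_{V(\la),V(\la)}=(-1)^{p(\la)}P\qquad\text{for all }\la\in\PP_+.$$
No form is prescribed for $a$, or for the exchange of inequivalent modules.

\begin{Definition}\label{conf}
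A sector is a full subcategory which contains the trivial module and is closed under isomorphisms, direct sums, tensor products and submodules. It is monoidal if $q=\I$ on it. A module $V$ is unconfined if it belongs to a monoidal sector, and confined otherwise. It is strongly confined if $q_{V,V,V,V}$ has the eigenvalue $-1$.
\end{Definition}

This is the confinement criterion of \cite{ijl}, phrased so as not to assume that there is a unique maximal monoidal subcategory. A strongly confined module is confined, and the obstruction then appears already for four identical particles.

We need two standard facts from representation theory. For $\la\neq0$, let $\QQ_\la$ be the root lattice of the sum of those simple ideals of $g$ which act non-trivially on $V(\la)$, and put
$$L_\la=\Z\la+\QQ_\la.$$
For simple $g$ we have $\QQ_\la=\QQ$. We call $p$ {\em additive} on a sector if $p(\nu)=p(\mu)+p(\mu')$ whenever $V(\mu)$ and $V(\mu')$ lie in the sector and $V(\nu)\subset V(\mu)\tp V(\mu')$.

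\begin{Lemma}\label{sector}
The irreducible objects of the smallest sector containing $V(\la)$, $\la\ne0$, are the $V(\mu)$ with $\mu\in L_\la\cap\PP_+$. A statistic is additive on this sector if and only if it agrees on $L_\la\cap\PP_+$ with a homomorphism $L_\la\to\Z_2$ which vanishes on $\QQ_\la$.
\end{Lemma}

To see this, put $V=V(\la)$ and let $G$ be the image in $GL(V)$ of the simply connected compact group of $g$. The character lattice of a maximal torus of $G$ is generated by the weights of $V$, and so equals $L_\la$. Since $V$ is faithful and $V^*\cong\bigwedge^{\dim V-1}V$, every irreducible $G$-module occurs in a tensor power of $V$ \cite[Ch.~III]{btd}. This gives the first statement.

If $p$ is additive, the operators $(-1)^{p(\mu)}$ form a unitary tensor automorphism of the forgetful functor on $G$-modules. By Tannaka--Krein duality \cite[Ch.~III]{btd} they are the action of some $z\in G$, which is central and satisfies $z^2=1$. A central element lies in the maximal torus and in the kernel of every root. Evaluating weights at $z$ therefore gives the required homomorphism. The converse holds because $\nu\in\mu+\mu'+\QQ_\la$ whenever $V(\nu)\subset V(\mu)\tp V(\mu')$ in the sector.

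\begin{Lemma}\label{string}
For $0\leq j\leq\la_i$, the module $V(2\la-j\alpha_i)$ occurs exactly once in $V(\la)\tp V(\la)$, and $P$ acts on it as $(-1)^j$.
\end{Lemma}

Indeed, let $H$ be the span of the vectors $f_i^kv^+$, where $v^+$ is the highest weight vector of $V(\la)$. This is the irreducible module of dimension $\la_i+1$ for the subalgebra spanned by the simple generators $e_i,f_i,h_i$, and it is annihilated by $e_l$ for $l\neq i$. All vectors of weight $2\la-j\alpha_i$ lie in $H\tp H$. The lemma thus reduces to the Clebsch--Gordan rule for $su(2)$.

\section{An index for the pentagon defect}

For an endomorphism $f$ of a module $X$, with weight spaces $X_\mu$, set
\begin{equation}
\ch(f)=\sum_{\mu\in\PP}\tr(f|X_\mu)\,e^\mu
=\sum_{\nu\in\PP_+}\tr\bigl(f|{\rm Hom}_g(V(\nu),X)\bigr)\ch V(\nu),\label{ch}
\end{equation}
where $\ch X=\ch(\I_X)$ is the usual character. Given a symmetric recoupling, define
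$$\psi(X)=\ch(\s_{X,X}).$$
By naturality $\s_{X\oplus Y,X\oplus Y}$ interchanges $X\tp Y$ and $Y\tp X$, so $\psi(X\oplus Y)=\psi(X)+\psi(Y)$. When $\s=P$, this is the second Adams operation in the form given by Atiyah \cite{atiyah}. Explicitly, the character of $P$ on $X\tp X$ is
$$X^{[2]}=\sum_\mu(\dim X_\mu)\,e^{2\mu},\qquad\text{and}\qquad (X\tp Y)^{[2]}=X^{[2]}Y^{[2]}.$$
In general $\psi$ is not multiplicative, and we define the {\em index}
\begin{equation}
\ind(U,V)=\tfrac12\bigl(\psi(U\tp V)-\psi(U)\psi(V)\bigr)=\sum_\nu c_\nu\ch V(\nu).\label{ind}
\end{equation}
It depends on $\s$ alone. The next result shows that it nevertheless constrains $q$, which depends on $a$ alone.

\begin{Theorem}\label{index}
Let $(a,\s)$ be any symmetric recoupling and let $U,V$ be modules.
\begin{itemize}
\item[(i)] The generalised eigenspace $E$ of $q_{U,V,V,U}$ for the eigenvalue $-1$ is preserved by the involution $J=\s_{VU,UV}(\s_{U,V}\tp\s_{V,U})$, and
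$$\ch(J|E)=\ind(U,V).$$
\item[(ii)] Each $V(\nu)$ occurs at least $|c_\nu|$ times in $\ker(q_{U,V,V,U}+\I)$.
\item[(iii)] Suppose the recoupling has statistic $p$, and let $U=V(\la)$, $V=V(\mu)$. Let $A\subset U\tp V$ be the sum of the constituents $V(\nu)$ with $p(\nu)\neq p(\la)+p(\mu)$. Then
$$\ind(U,V)=-(-1)^{p(\la)+p(\mu)}A^{[2]},\qquad\dim\ker(q_{U,V,V,U}+\I)\geq\dim A.$$
\end{itemize}
\end{Theorem}

For recouplings by phases, the corresponding scalar identity is equation (29) of \cite{joyce}. For matrices there is no such formula for $q$ itself. Instead we factor $q$ into two involutions whose conjugacy classes are known, and compare their traces.

We first examine the reversal of tensor products. For a bracketed word $T$ in modules, let $\overline T$ be its mirror image. Define $M_T:T\to\overline T$ to be the identity on a single letter, and in general by
$$M_{T\tp T'}=\s_{\overline T,\overline{T'}}\,(M_T\tp M_{T'}).$$
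Symmetry and naturality give $M_{\overline T}M_T=\I$ by induction. Omitting the subscripts of $M$, we claim that
\begin{equation}
M\,a_{T,T',T''}=a^{-1}_{\overline{T''},\overline{T'},\overline T}\,M.\label{mirror}
\end{equation}
This is the coboundary relation of \cite{drinfeld,hk}, and we check that it does not need the pentagon. By naturality it suffices to treat three letters $U,V,W$. Using naturality, then (\ref{h2}), then (\ref{h1}), we find
\begin{align*}
a_{W,V,U}\,M\,a_{U,V,W}
&=a_{W,V,U}(\I\tp\s_{U,V})\s_{UV,W}\,a_{U,V,W}\\
&=a_{W,V,U}(\I\tp\s_{U,V})a^{-1}_{W,U,V}(\s_{U,W}\tp\I)a_{U,W,V}(\I\tp\s_{V,W})\\
&=\s_{U,WV}(\I\tp\s_{V,W})=M,
\end{align*}
which is (\ref{mirror}).

The word $U,V,V,U$ is a palindrome, so reversal acts on its pentagon. Put $Y=V\tp V$, regarded as a word of two letters, and
$$X=(U\tp V)\tp(V\tp U),\qquad L=(U\tp Y)\tp U,\qquad R=U\tp(Y\tp U).$$
Then $\overline X=X$, $\overline L=R$ and $M_X=J$. Define $\ell:X\to L$ and $r:X\to R$ by
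$$\ell=(a^{-1}_{U,V,V}\tp\I)\,a_{UV,V,U},\qquad r=(\I\tp a_{V,V,U})\,a^{-1}_{U,V,VU}.$$
Equation (\ref{q}) reads $q_{U,V,V,U}=\ell^{-1}a_{U,Y,U}\,r$. Two applications of (\ref{mirror}) give $M_R\,r=\ell\,M_X$, that is, $r=M_L\,\ell J$. Hence
\begin{equation}
q_{U,V,V,U}=J'J,\qquad J'=\ell^{-1}(a_{U,Y,U}M_L)\,\ell.\label{factor}
\end{equation}

We now identify the two factors up to conjugacy. For $J$ we have
$$J(\I\tp\s_{U,V})=\s_{VU,UV}(\s_{U,V}\tp\I)=(\I\tp\s_{U,V})\,\s_{UV,UV},$$
so $J$ is conjugate to $\s_{UV,UV}$. For $J'$ we use the isomorphism
$$b=(\s_{Y,U}\tp\I)\,a_{Y,U,U}:Y\tp(U\tp U)\to L.$$
Since $M_L=\s_{YU,U}\bigl(((\s_{V,V}\tp\I)\s_{U,Y})\tp\I\bigr)$, naturality and (\ref{h2}) give
$$a_{U,Y,U}M_L\,b=a_{U,Y,U}\,\s_{YU,U}\,a_{Y,U,U}\,(\s_{V,V}\tp\I)=b\,(\s_{V,V}\tp\s_{U,U}).$$
Thus $J'$ is conjugate to $\s_{V,V}\tp\s_{U,U}$. All the conjugating maps are module maps. It follows that $J$ and $J'$ are involutions with
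\begin{equation}
\ch(J)=\psi(U\tp V),\qquad\ch(J')=\psi(U)\psi(V).\label{traces}
\end{equation}

The remaining step is the finite-dimensional argument behind the index of a pair of projections \cite{ass}, which we give without assuming self-adjointness. Fix $\nu$ and let all operators act on ${\rm Hom}_g(V(\nu),X)$. Write $q=J'J$ and $\Theta=J+J'$. Then
$$\Theta J=J'\Theta=q+\I,\qquad\Theta J'=J\Theta,\qquad\Theta^2=q^{-1}(q+\I)^2.$$
In particular $\Theta^2$ commutes with $J$ and $J'$. The space therefore splits into two summands, each preserved by $J$ and $J'$, on which $\Theta$ is nilpotent and invertible respectively. The first summand is ${\rm Hom}_g(V(\nu),E)$. On it $\tr\Theta=0$, so $\tr J'=-\tr J$. On the second, $\Theta$ conjugates $J$ to $J'$, so $\tr J'=\tr J$. By (\ref{ch}) and (\ref{traces}),
$$2c_\nu=\tr J-\tr J'=2\tr\bigl(J|{\rm Hom}_g(V(\nu),E)\bigr),$$
which proves (i). Since $\Theta$ intertwines $J$ with $J'$, we also have
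$$2c_\nu=\tr(J|\ker\Theta)-\tr(J'|{\rm coker}\,\Theta).$$
Each trace on the right is at most $\dim\ker\Theta$ in absolute value, and $\ker\Theta=\ker(q+\I)$. This proves (ii).

For (iii), put $\epsilon=(-1)^{p(\la)+p(\mu)}$. Then $\psi(U)\psi(V)=\epsilon\,(U\tp V)^{[2]}$, whereas additivity of $\psi$ gives $\psi(U\tp V)=\epsilon\,(U\tp V)^{[2]}-2\epsilon A^{[2]}$. This yields the index. Setting every $e^\mu$ equal to $1$ gives $|\sum_\nu c_\nu\dim V(\nu)|=\dim A$, and the bound follows from (ii). The proof of Theorem \ref{index} is complete.

The case $U=V$ gives the test we shall use most often.

\begin{Corollary}\label{test}
Let $V$ be irreducible. If $V\tp V$ has a constituent $V(\nu)$ with $p(\nu)=1$, then $V$ is strongly confined for every symmetric recoupling with statistic $p$.
\end{Corollary}

In this situation $\|q_{V,V,V,V}-\I\|\geq2$ in every operator norm, so no associator restores the pentagon even approximately.

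\section{Twining, Casimir invariants and confinement}

Let $p$ be a statistic, and let $K$ act on each $V(\la)$ as an integer of parity $p(\la)$. On a tensor product, write $K_{23}$ for its action on the product of the second and third factors, and so on, and put $D_{ij}=K_{ij}-K_i-K_j$. The twining of \cite{ijl} is
\begin{equation}
\s=P(-1)^{K_1K_2},\qquad a=(-1)^{K_1D_{23}},\qquad q=(-1)^{D_{12}D_{34}}.\label{twine}
\end{equation}
By \cite[Proposition 1]{ijl} this defines a symmetric pre-monoidal category when $K$ is a Casimir invariant, and the category is rigid if $K$ is fixed by the antipode $S$.

The pre-monoidal axioms hold for an arbitrary $p$, by the same verification. Take the modules to be irreducible, so that each $K_i$ is a scalar. In (\ref{h1}) the two factors $(-1)^{K_2D_{13}}$ cancel, leaving the exponent $K_1(K_2+K_3+D_{23})=K_1K_{23}$, as required. In (\ref{q}) the terms in $K_{23}$ cancel between the second and third factors, and the terms in $K_{234}$ cancel between the third and fifth. What remains is $D_{12}D_{34}$ modulo 2. This gives (\ref{square}), and the triangle axioms follow from $p(0)=0$.

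Theorem \ref{index} shows that no associator leaves more modules unconfined than twining does.

\begin{Theorem}\label{class}
For a statistic $p$ and a weight $\la\in\PP_+$, $\la\neq0$, the following are equivalent.
\begin{itemize}
\item[(i)] $V(\la)$ is unconfined for some symmetric recoupling with statistic $p$.
\item[(ii)] $V(\la)$ is unconfined for the twining (\ref{twine}).
\item[(iii)] $p$ agrees on $L_\la\cap\PP_+$ with a homomorphism $L_\la\to\Z_2$ which vanishes on $\QQ_\la$.
\end{itemize}
In particular, for simple $g$, the statistic $p$ forces all non-trivial irreducible modules to be confined if and only if $p(\mu)=1$ for some $\mu\in\QQ\cap\PP_+$.
\end{Theorem}

By Theorem \ref{index}(iii), $p$ is additive on any monoidal sector. Hence (i) implies (iii), by Lemma \ref{sector}. If (iii) holds, then each $D_{ij}$ has even eigenvalues on the sector generated by $V(\la)$, so $a$ is the usual associator there and (ii) follows. Clearly (ii) implies (i). For the last statement, a fermion with highest weight in $\QQ$ violates (iii) for every $\la\ne0$. If there is no such fermion, the adjoint module satisfies (iii).

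We turn to the question of \cite{wlijd}. Following \cite{ijl}, call a central element $K\in U(g)$ {\em admissible} if its eigenvalues $\chi_\la(K)$ on the $V(\la)$ are integers and $\chi_0(K)=0$. Its statistic is $\chi_\la(K)$ modulo 2. Write $w\cdot\la=w(\la+\rho)-\rho$, where $\rho=(1,\dots,1)$. By the theorem of Harish-Chandra \cite[\S23]{humphreys}, the functions $\la\mapsto\chi_\la(K)$, for $K$ central, are exactly the polynomials invariant under this action of $\WW$.

\begin{Theorem}\label{casimir}
A statistic $p$ is the statistic of an admissible $K\in U(g)$ if and only if, for some $k$, it extends to a function $p:\PP\to\Z_2$ with
\begin{equation}
p(w\cdot\la+2^k\mu)=p(\la)\qquad\text{for all }w\in\WW,\ \la,\mu\in\PP.\label{period}
\end{equation}
If moreover $p$ takes equal values on dual modules, we may choose $K$ with $S(K)=K$.
\end{Theorem}

A related description of central characters in positive characteristic is due to Haboush \cite{haboush}, but an elementary argument suffices here. By Newton's interpolation formula, a polynomial with integer values on $\PP_+$ is an integer combination of the products
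\begin{equation}
\binom{\la_1}{m_1}\cdots\binom{\la_n}{m_n}.\label{binom}
\end{equation}
It therefore has integer values on all of $\PP$. Since $(1+t)^{2^k}\equiv1+t^{2^k}$ modulo 2, the parity of $\binom xm$ has period $2^k$ in $x\in\Z$ whenever $m<2^k$. Together with the theorem of Harish-Chandra, this shows that (\ref{period}) is necessary.

Conversely, suppose (\ref{period}) holds. The matrix $\binom xm$, with $0\leq x,m<2^k$, is unitriangular. So the products (\ref{binom}) with all $m_i<2^k$ reduce to a basis of the functions $\PP/2^k\PP\to\Z_2$, and there is an integer-valued polynomial $\phi$ with $\phi\equiv p$ on $\PP$. The polynomial
$$\prod_{w\in\WW}\phi(w\cdot\la)-\prod_{w\in\WW}\phi(w\cdot0)$$
is invariant and integer-valued, and it vanishes at $0$. Its parity is $p(\la)^{|\WW|}=p(\la)$, so it defines the required $K$. Finally, the eigenvalue of $S(K)$ on $V(\la)$ is that of $K$ on $V(\la)^*$. If $p$ is invariant under duality, we may therefore replace $K$ by $KS(K)$. This proves Theorem \ref{casimir}.

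\begin{Corollary}\label{odd}
Let $g$ be simple with $|\PP/\QQ|$ odd, that is, one of $su(2m+1)$, $G_2$, $F_4$, $E_6$, $E_8$. If an admissible $K\in U(g)$ has at least one odd eigenvalue, then its statistic forces every non-trivial irreducible module to be confined.
\end{Corollary}

Otherwise $p$ vanishes on $\QQ\cap\PP_+$, by Theorem \ref{class}. Choose a positive multiple $d$ of $|\PP/\QQ|$ with $d\equiv1$ modulo $2^k$. Then (\ref{period}) gives $p(\la)=p(d\la)=0$ for all $\la\in\PP_+$, contrary to the hypothesis.

In a physical model the statistics of a few multiplets are dictated in advance. The next result shows that this never prevents confinement to singlets.

\begin{Theorem}\label{complete}
Let $g$ be semi-simple, and let $B$ and $F$ be disjoint finite subsets of $\PP_+$ with $0\in B$. There is an admissible $K\in U(g)$, even on $B$ and odd on $F$, such that the following hold for every symmetric recoupling with the statistic of $K$.
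\begin{itemize}
\item[(i)] Every non-trivial irreducible module is confined.
\item[(ii)] $V(\la)$ is strongly confined unless the highest weights of all constituents of $V(\la)\tp V(\la)$ lie in $B$.
\end{itemize}
If $B$ is stable under duality, $K$ can be chosen so that its twining is rigid.
\end{Theorem}

For the proof, put $N=|\WW||B|$. Let $F'$ consist of $F$ together with the highest weights outside $B$ which occur in those $V(\la)\tp V(\la)$ with all $\la_i<N$. This is a finite set of dominant weights, disjoint from $B$. Distinct dominant weights lie in distinct orbits of the shifted action, so $\mu-w\cdot\beta\neq0$ for $\mu\in F'$, $\beta\in B$ and $w\in\WW$. Choose $k$ so large that $2^k>2N$ and none of these finitely many differences lies in $2^k\PP$. Define
$$p(\mu)=\begin{cases}0,&\mu\in\WW\cdot B+2^k\PP,\\ 1,&\text{otherwise.}\end{cases}$$
Then $p=0$ on $B$ and $p=1$ on $F'$, and Theorem \ref{casimir} supplies $K$. If $B$ is stable under duality then so is $p$, and we may take $S(K)=K$.

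By Corollary \ref{test}, to prove (ii) we need a fermion in $V(\la)\tp V(\la)$. If all $\la_i<N$, any constituent with highest weight outside $B$ will do, since that weight lies in $F'$. Suppose instead that $\la_i\geq N$ for some $i$. By Lemma \ref{string} the weights $2\la-j\alpha_i$, $0\leq j\leq N$, all occur as highest weights. Their $i$th coordinates $2\la_i-2j$ are distinct modulo $2^k$, so they lie in $N+1$ different cosets of $2^k\PP$. As $p$ vanishes on at most $N$ cosets, one of these constituents is a fermion. This proves (ii).

For (i), a sector containing $V(\la)$ contains $V(m\la)$ for every $m\geq1$. If $\la\neq0$, then $2m\la\notin B$ for large $m$, and $V(m\la)$ is strongly confined by (ii). Hence the sector is not monoidal, and Theorem \ref{complete} is proved.

\section{The $su(2)$ case}

Here $\PP=\Z$, $\QQ=2\Z$, and $V(\la)$ has spin $\la/2$. By Theorem \ref{class}, the doublet can be unconfined only if $p=0$ or $p(\la)\equiv\la$. The usual connection between spin and statistics, obtained in \cite{ijl} from one particular invariant, is thus the only non-trivial statistic which allows an unconfined particle of spin $1/2$, whatever the associator.

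If instead $su(2)$ describes two colours, these two statistics confine nothing, and they are the only ones which depend solely on the class of $\la$ in $\PP/\QQ$. Let $C'$ be the quadratic invariant, with eigenvalue $\la(\la+2)$, and take
$$K=C'+\binom{C'}{16}.$$
Its eigenvalues for $\la=1,2,4$ are $3$, $8$ and the odd number $24+\binom{24}{16}$. The doublet is a fermion and the adjoint module is a boson. Since $V(4)$ is a fermion, Theorem \ref{class} shows that all non-singlets are confined. By Corollary \ref{test}, those with $\la\geq2$ are strongly confined.

For the doublet $V$, both constituents of $V\tp V$ are bosons, and twining gives $q_{V,V,V,V}=\I$. The exception in Theorem \ref{complete}(ii) therefore cannot be dropped.

\section{The $su(3)$ case}

We write $\{3\}=V(1,0)$, $\{6\}=V(2,0)$, $\{8\}=V(1,1)$, $\{10\}=V(3,0)$ and $\{27\}=V(2,2)$, with bars for duals. The simple roots are $\alpha_1=(2,-1)$ and $\alpha_2=(-1,2)$.

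Two signs already suffice to force confinement. In the following proposition the remaining multiplets need not be bosons or fermions at all.

\begin{Proposition}\label{signs}
Consider any symmetric recoupling of $su(3)$-modules.
\begin{itemize}
\item[(i)] If $\{3\}$ and $\{\overline3\}$ are fermions, then $\ker(q_{3,3,3,3}+\I)$ contains $\{3\}\oplus\{\overline6\}$, and every irreducible module of non-zero triality is confined.
\item[(ii)] If $\{8\}$ is a boson and $\{10\}$ is a fermion, then $\ker(q_{8,8,8,8}+\I)$ contains $V(6,0)$, and every non-trivial irreducible module is confined.
\end{itemize}
\end{Proposition}

If $V$ is a boson or a fermion, then $\psi(V)^2=(V\tp V)^{[2]}$, and so
\begin{equation}
2\ind(V,V)=\sum_X\bigl(\psi(X)-X^{[2]}\bigr),\label{sum}
\end{equation}
where $X$ runs over the constituents of $V\tp V$ with multiplicity. Suppose that $V(\nu)$ occurs exactly once in $X\tp X$, with $P=1$ on it. Since $\s_{X,X}$ acts on it as $\pm1$, the term $X$ contributes $0$ or $-1$ to $c_\nu$. It contributes $-1$ if $X$ is a fermion.

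For (i), the constituents are $\{6\}$ and $\{\overline3\}$, and
$$\{6\}\tp\{6\}=V(4,0)\oplus V(2,1)\oplus\{\overline6\},\qquad
\{\overline3\}\tp\{\overline3\}=\{\overline6\}\oplus\{3\}.$$
By Lemma \ref{string}, $P=1$ on both copies of $\{\overline6\}$ and $P=-1$ on $\{3\}$. Hence $c_{(0,2)}\leq-1$ and $c_{(1,0)}=1$.

For (ii), the constituents are $\{1\}$, two copies of $\{8\}$, $\{10\}$, $\{\overline{10}\}$ and $\{27\}$. The weight $(6,0)=4\alpha_1+2\alpha_2$ does not lie below $0$, $(2,2)=2\alpha_1+2\alpha_2$ or $(0,6)=2\alpha_1+4\alpha_2$. So only $\{10\}$ and $\{27\}$ contribute to $c_{(6,0)}$. Since $(6,0)=2(3,0)=2(2,2)-2\alpha_2$, Lemma \ref{string} shows that $V(6,0)$ occurs once in the square of each, with $P=1$. Hence $c_{(6,0)}\leq-1$.

Theorem \ref{index}(ii) now gives the statements about kernels. By Lemma \ref{sector}, the sector generated by an irreducible module of non-zero triality contains $\{3\}$, and that generated by any non-trivial irreducible module contains $\{8\}$. This proves the proposition.

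Both sets of hypotheses have a simple interpretation. The module $V(\la_1,\la_2)$ is the top component of a system of $\la_1$ quarks and $\la_2$ antiquarks, which suggests the statistic
\begin{equation}
p(\la)=\la_1+\la_2\pmod 2.\label{count}
\end{equation}
It satisfies (i) and (ii). Moreover $V(2\la-\alpha_i)$ is a fermion whenever $\la_i>0$, so under (\ref{count}) every coloured multiplet is strongly confined. The sextet is a boson, so the twining of (\ref{count}) has
$$\ker(q_{3,3,3,3}+\I)=\{\overline3\}\tp\{\overline3\}=\{3\}\oplus\{\overline6\}.$$
The bound in (i) is therefore sharp.

The statistic (\ref{count}) does not come from $U(su(3))$. Its only periodic extension is $\la_1+\la_2$, which differs at $0$ and at the shifted reflection $-\alpha_1$ of $0$. By Corollary \ref{odd}, the triality statistic of \cite{joyce,ijl} does not come from $U(su(3))$ either. The invariant used for it in \cite{ijl} is a trigonometric function of the cubic Casimir invariant, and lies only in a completion.

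There are, however, simple polynomial solutions. Let $C$ be the quadratic invariant, normalised by
$$\chi_\la(C)=\la_1^2+\la_2^2+\la_1\la_2+3(\la_1+\la_2),$$
and set
$$K_b=\binom C2,\qquad K_f=\binom{C+2}4.$$
Both are admissible and fixed by $S$. Their first eigenvalues are
$$\begin{array}{c|ccccc}
&\{1\}&\{3\},\{\overline3\}&\{6\}&\{8\}&\{10\}\\ \hline
C&0&4&10&9&18\\
K_b&0&6&45&36&153\\
K_f&0&15&495&330&4845
\end{array}$$
The octet is a boson for both. The triplets are bosons for $K_b$ and fermions for $K_f$.

\begin{Proposition}\label{explicit}
For the statistic of $K_b$, and for that of $K_f$, the module $V(\la)\tp V(\la)$ contains a fermion whenever $\la\neq0$. Hence every coloured multiplet is strongly confined, for every symmetric recoupling with either statistic.
\end{Proposition}

By duality we may assume $\la_1\geq\la_2$, so that $\la_1\geq1$. Put $t=\la_1+2\la_2$. By Lemma \ref{string}, the square contains the modules with highest weights
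$$\nu_m=2\la-(\la_1-m)\alpha_1=(2m,\,t-m),\qquad0\leq m\leq\la_1.$$
Direct substitution gives
$$\chi_{\nu_m}(C)=c+3m(m+1),\qquad c=t(t+3),$$
and $c$ is even.

The number $\binom x2$ is odd when $x\equiv2$ modulo 4. This holds for one of $c$ and $c+6$, which settles $K_b$.

The number $\binom{x+2}4$ is odd when $x\equiv2$ or $4$ modulo 8. If $\la_1\geq2$, then $c$, $c+6$ and $c+18$ represent three of the four even classes modulo 8, so one of them is $2$ or $4$. There remain $\la=(1,0)$ and $\la=(1,1)$, whose squares contain the fermions $\{\overline3\}$ and $\{10\}$ respectively. Corollary \ref{test} completes the proof.

\section{The $su(3)\oplus su(2)\oplus su(N)$ case}

Finally we combine colour, spin and $N\geq2$ flavours. The quark and gluon modules are
$$V=\{3\}\tp{\mathbb C}^2\tp{\mathbb C}^N,\qquad\Gamma=\{8\}\tp{\mathbb C}^3\tp{\mathbb C},$$
and the antiquark module is $V^*$. Since spin now supplies the Fermi sign, we twine with
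$$K=K_b+C',$$
where $K_b$ acts on colour and $C'$ on spin. The eigenvalue of $K$ is $6+3=9$ on $V$ and $V^*$, and $36+8=44$ on $\Gamma$.

\begin{Proposition}
The twining by $K$ is a rigid symmetric pre-monoidal category in which quarks and antiquarks are fermions and gluons are bosons. It has a unique maximal monoidal sector, which consists of all colour singlets. On this sector the associator is the usual one, integer spins are bosons and half-integer spins are fermions. Every irreducible module with non-trivial colour is strongly confined.
\end{Proposition}

Rigidity follows from $S(K)=K$. On a colour singlet of spin $s$ the eigenvalue of $K$ is $2s(2s+2)$, which has the parity of $2s$. This is additive, so (\ref{twine}) reduces there to the usual associator. Now take an irreducible module with non-trivial colour. By Proposition \ref{explicit}, its square has a constituent on which $K_b$ is odd. Only integer spins occur in the square, so that constituent is a fermion, and Corollary \ref{test} applies. Hence a monoidal sector can contain only colour singlets, which proves the proposition.

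We call a state observable if it is invariant under exchange of identical particles and generates an unconfined submodule. In \cite{ijl} the second condition is placed on the whole ensemble. The two formulations agree in the examples treated there, because all constituents of an ensemble have the same triality. Here we must pass to submodules in order to separate the singlet from the octets.

In a left-bracketed ensemble, two adjacent copies of an irreducible module $W$, preceded by $X$, are exchanged by $a_{X,W,W}(\I\tp\s_{W,W})a^{-1}_{X,W,W}$. This equals $\I\tp\s_{W,W}$, because $D_{23}$ commutes with the flip. The observable states of $l$ quarks, $m$ antiquarks and $r$ gluons therefore form the space
$$\Bigl(\textstyle\bigwedge^lV\tp\bigwedge^mV^*\tp{\rm Sym}^r\,\Gamma\Bigr)^{su(3)}$$
of colour invariants.

Write $H={\mathbb C}^2\tp{\mathbb C}^N$. Three quarks give ${\rm Sym}^3H$, which for $N=3$ is the sum of the spin-$1/2$ octet and the spin-$3/2$ decuplet of flavour. A quark and an antiquark give the meson multiplets $H\tp H^*$. Two gluons give glueball states, while a single gluon has no observable state. The colour-octet quark-antiquark pairs, which belong to the monoidal subalgebra of \cite{ijl2}, are now confined. Flavour is not confined, for any $N$.

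\section{Conclusion}

For a palindrome of four modules, the pentagon defect of any symmetric recoupling is a product of two involutions whose characters are fixed by the exchange operators. The resulting index shows that the confinement produced by twining is forced by the statistic, and cannot be avoided by any other associator. For every semi-simple Lie algebra we have determined the multiplets confined in this way, and the statistics which arise from Casimir invariants in $U(g)$. Such invariants can confine all non-singlets while respecting any finite list of prescribed statistics. For $su(3)$ this strengthens confinement to triality zero into confinement to colour singlets.

As in the earlier work, the statistic and the criterion of Definition \ref{conf} are inputs, and we have not derived them from quantum chromodynamics. Our proof of the index formula uses $\s^2=\I$, and it remains open whether a similar formula holds for the non-symmetric braidings of quantum groups.

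\end{document}
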